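\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\err}{err}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lens}{\mathscr{L}}
\newcommand{\Hinf}{\mathbf{H}^{\infty}}
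\newcommand{\bs}{\boldsymbol}

\title{Exact convergence rates of the Sinc convolution\\ for singular kernels---a root-exponential barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sinc convolution computes an indefinite convolution from a function of an integration matrix of order $m=2n+1$. Okayama proved that the double-exponential (DE) transformation makes it converge almost exponentially when the Laplace transform of the kernel is analytic at infinity. Singular kernels, including those of fractional calculus, were left open. The first contribution of this paper is the exact rate for such kernels: for the fractional integral of a constant, of any non-integer order $\beta$, the error of the DE formula is $\exp(-(2\pi+o(1))\sqrt{\beta n/\log n})$. The DE formula is therefore asymptotically \emph{slower} than the single-exponential formula it was designed to improve. The second contribution is a barrier for all symmetric transformations and all mesh sizes: for $0<\alpha<1$, the best rate attainable for the fractional integrals of order at least $\alpha$ is exactly $\exp(-(\pi+o(1))\sqrt{\alpha m})$. The third contribution is an explicit family of transformations that attains this rate. On the standard class of analytic inputs, the resulting formula has the best exponent among all methods with $m$ basis functions.

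\medskip
\noindent\emph{Keywords:} Sinc convolution; double-exponential transformation; fractional integral; lower bound; Blaschke product.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper is the approximation of
\begin{equation}
\label{eq:p}
p(x)=\int_0^x f(x-t)g(t)\D t,\qquad 0\le x\le 1 .
\end{equation}
Any finite interval reduces to $[0,1]$ by an affine change of variable. Let $\hat f$ be the Laplace transform of $f$, let $F(s)=\hat f(1/s)$, and let $(\J g)(x)=\int_0^xg(t)\D t$. \citet{stenger95} wrote $p=F(\J)g$ and replaced $\J$ with the $m\times m$ matrix $A$ of the Sinc indefinite integration. The result is called the Sinc convolution. Its attraction is that a single matrix serves all kernels, including singular ones. For example, $A^\beta$ approximates the fractional integral of order $\beta$ \citep{baumann11}, whose kernel is
\[
\kappa_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)} .
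\]
Stenger used the single-exponential (SE) transformation. He gave an error bound of order $\exp(-c\sqrt m)$, under assumptions on the spectrum of $A$ and on an auxiliary convolution.

\citet{okayama25} removed those assumptions for kernels whose $F$ is analytic at the origin. He also introduced the double-exponential (DE) transformation into the formula, and proved the much higher rate $\exp(-cm/\log m)$. The condition on $F$, however, forces $f$ to be an entire function. In experiments with $f(t)=\log t$ and $f=\kappa_{4/3}$, he found that the SE formula kept its usual rate, whereas the DE formula slowed down after an initial stage. He left the explanation as an open problem. A DE version for weakly singular problems had also been suggested by \citet{nedaiasl19}.

Two questions arise. The first is whether the slowdown is genuine, and if so, what the true rate is. It could be an effect of rounding, or merely a change of the constant $c$. Indeed, the exact solutions are functions such as $x^\beta$, which the DE-Sinc interpolation reproduces almost exponentially well. The second question is whether a better transformation could restore fast convergence.

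The first objective of this paper is to answer the first question. For $f=\kappa_\beta$ with non-integer $\beta$ and $g=1$, we prove that the error of the DE formula in exact arithmetic is
\[
\exp\Bigl(-(2\pi+o(1))\sqrt{\beta n/\log n}\Bigr),\qquad m=2n+1 .
\]
The same law holds for the logarithmic kernel, and for a wide class of weakly singular kernels and inputs. Thus the usual ranking of the two transformations is reversed.

The second objective is to answer the second question. For $0<\alpha<1$, we prove that no symmetric transformation, with any mesh size, computes the fractional integrals of orders $\beta\ge\alpha$ of the constant function at a rate better than $\exp(-(\pi+o(1))\sqrt{\alpha m})$. We also construct transformations that attain this rate.

The lower bounds concern the single input $g=1$. They therefore differ from the known worst-case bounds over balls of Hardy spaces \citep{fisher80,sugihara03}, and cannot be deduced from them. The difficulty is to rule out cancellation. The error at the right endpoint is an integral of a Blaschke product $R$ of degree $m$ over the positive axis. The modulus of $R$ can be bounded from below by the method of \citet{newman64}, but this is of no use if $R$ oscillates. Our key finding is that a positivity property of the sine integral prevents $R$ from changing sign beyond a point of polynomial size.

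Several other ideas are borrowed. The contour representation of $F(A)$ follows the theory of convolution quadrature \citep{lubich88}. The auxiliary resolvent bound uses a commutator argument of the kind familiar in spectral theory \citep{mourre81}. The optimal nodes have a linearly tapered logarithmic density. Such nodes go back to \citet{ganelius76}; they were used for optimal interpolation by \citet{tanaka16} and explained in general by \citet{trefethen21}.

The paper is arranged as follows. Section~\ref{sec:prelim} defines the formula for a general transformation. Section~\ref{sec:main} states the main results and says where each is proved. Section~\ref{sec:resolvent} bounds the resolvent of $A$, and Section~\ref{sec:R} analyzes the function $R$. The upper bounds are proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} relates the results to the published experiments and lists what remains open.

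\section{Sinc convolution with a general transformation}
\label{sec:prelim}

\subsection{The formula}

Throughout, $m=2n+1\ge3$, vectors of order $m$ are indexed by $-n,\dots,n$, and $\one=[1,\dots,1]^\T$.

\begin{definition}
A \emph{symmetric transformation} is a $C^1$ bijection $\psi:\mathbb R\to(0,1)$ such that $\psi(u)+\psi(-u)=1$, and $\psi'$ is positive and nonincreasing on $[0,\infty)$. It may depend on $n$.
\end{definition}

The two standard examples are the SE transformation $\chi(u)=1/(1+\E^{-u})$ and the DE transformation $\chi(\pi\sinh u)$. For a mesh size $h>0$, put
\[
x_j=\psi(jh),\qquad w_j=h\psi'(jh),\qquad W=\diag[w_j],\qquad \V g=[g(x_j)]_j .
\]
Then $w_{-j}=w_j\le w_0$ and $\sum_jw_j\le1+w_0$. With $\sinc t=\sin(\pi t)/(\pi t)$, define
\begin{equation}
\label{eq:sigma}
\sigma_k=\int_0^k\sinc t\D t=\frac1\pi\int_0^\pi\frac{\sin k\theta}{\theta}\D\theta,\qquad \delta^{(-1)}_k=\frac12+\sigma_k ,
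\end{equation}
and the matrices
\[
S=[\sigma_{k-j}]_{k,j},\qquad T=[\delta^{(-1)}_{k-j}]_{k,j}=\tfrac12\one\one^\T+S,\qquad A=TW .
\]
The matrix $S$ is skew-symmetric, and $T$ is usually denoted by $I_m^{(-1)}$. Stenger's interpolant of a vector $\bs c$ can be written as
\begin{equation}
\label{eq:P}
(\PP\bs c)(x)=l(x)+\sum_{j=-n}^n\{c_j-l(x_j)\}\sinc\Bigl(\frac{\psi^{-1}(x)}h-j\Bigr),\qquad l(x)=\frac{c_{-n}(1-x)+c_nx}{x_n}.
\end{equation}
It takes the value $c_j$ at $x_j$, agrees with $l$ at $x=0$ and $x=1$, and satisfies $\|\PP\bs c\|_\infty\le Cm\|\bs c\|_\infty$. The Sinc convolution is $\PP F(A)\V g$, and its error is denoted by
\[
E_n(f,g)=\max_{0\le x\le1}\bigl|p(x)-(\PP F(A)\V g)(x)\bigr| .
\]
The existence of $F(A)$ will follow from Corollary~\ref{cor:res}.

The classical formula $\int_x^\infty t^{-1}\sin t\D t=\cos x\int_0^\infty\E^{-xt}(1+t^2)^{-1}\D t$, valid when $x\ge0$ and $\sin x=0$ \citep[\S\S6.2, 6.7]{nist}, gives
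\begin{equation}
\label{eq:moment}
\sigma_k=\frac12-\frac12\int_{-1}^0z^k\D\mu(z)\qquad(k=0,1,2,\dots).
\end{equation}
Here $\mu$ is the image of the probability measure $(2/\pi)(1+t^2)^{-1}\D t$ on $(0,\infty)$ under $z=-\E^{-\pi t}$. Its density on $(-1,0)$ is $2\E^{\pi t}/(\pi^2(1+t^2))\ge2/\pi^2$. It also follows that $|\sigma_k-\frac12|\le1/(\pi^2k)$ for $k\ge1$, so $|\delta^{(-1)}_k|\le3/2$ for all $k$.

\subsection{Kernels and inputs}

For $0<d<\pi$, let $\Lens_d$ be the image of the strip $|\Im\ell|<d$ under $\chi$. This is the bounded eye-shaped domain $|\arg(z/(1-z))|<d$. Its upper and lower halves are convex, and $0\le\arg z<d$ on the upper half. The space of bounded analytic functions on it is denoted by $\Hinf(\Lens_d)$.

\begin{assumption}[with exponent $\alpha>0$]
\label{ass}
The kernel $f$ is locally integrable, and $\hat f(s)=\int_0^\infty\E^{-st}f(t)\D t$ exists for $\Re s>0$. For some $K>0$ and $r\ge1$, $\hat f$ continues analytically to a neighbourhood of
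\[
\{|s|\ge\tfrac14,\ |\arg s|\le\tfrac\pi2\}\cup\{|s|\ge r,\ |\arg s|<\tfrac{3\pi}2\}
\]
on the Riemann surface of $\log s$, and $|\hat f(s)|\le K|s|^{-\alpha}$ on this set.
\end{assumption}

Every $\kappa_\beta$ with $\beta\ge\alpha$ satisfies the assumption with $K=4^\beta$ and $r=1$. So does $t^{\alpha-1}\E^{-\lambda t}$ for $\lambda\ge0$, with suitable $K$ and $r$. The kernel $\log t$ satisfies it for every $\alpha<1$.

Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on fixed parameters such as $\alpha$, $d$ and $r$. We write $X\lesssim Y$ for $X\le Cm^CY$. Since powers of $m$ are ignored in this notation, the choice of vector and matrix norms is then immaterial.

\section{Convergence rates for singular kernels (main results)}
\label{sec:main}

\subsection{Exact rate with the DE transformation}

The mesh size of \citet{okayama25} has the form $h=\log(c_0n)/n$. The following theorem is proved in Section~\ref{sec:proof-DE}.

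\begin{theorem}
\label{thm:DE}
Let $\psi$ be the DE transformation, and let $h=\log(c_0n)/n$ with a fixed $c_0>0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $f=\kappa_\beta$ with a non-integer $\beta>0$, and $g=1$.
\item[(b)] $f(t)=\log t$, $\beta=1$, and $g=1$.
\item[(c)] $f=b\kappa_\beta+f_1$, where $b\ne0$, $0<\beta<1$, and $f_1$ satisfies Assumption~\ref{ass} with an exponent $\beta'\in(\beta,1)$. Furthermore, $g(0)\ne0$ and $g'\in\Hinf(\Lens_d)$ for some $d\in(\pi\beta/\beta',\pi)$.
\end{enumerate}
Then, as $n\to\infty$,
\[
E_n(f,g)=\exp\left(-(2\pi+o(1))\sqrt{\frac{\beta n}{\log n}}\right).
\]
\end{theorem}

In cases (a) and (b), the interpolation error of $p$ is $O(\exp(-cn/\log n))$ by Lemma~\ref{lem:DE}. The loss thus occurs already in the nodal values $F(A)\one$.

\subsection{A barrier for all symmetric transformations}

For $0<\alpha<1$, consider the error for the fractional integrals of order at least $\alpha$ of the constant function:
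\[
\mathcal E_n(\alpha;\psi,h)=\sup_{\beta\ge\alpha}4^{-\beta}E_n(\kappa_\beta,1).
\]
The factor $4^{-\beta}$ is the normalization by the constant $K$ of Assumption~\ref{ass}. The next theorem is proved in Section~\ref{sec:proof-barrier}.

\begin{theorem}
\label{thm:barrier}
Let $0<\alpha<1$. There are constants $C$ and $n_0$, depending only on $\alpha$, such that for all $n\ge n_0$, every symmetric transformation $\psi$ and every $h>0$,
\[
\mathcal E_n(\alpha;\psi,h)\ge\exp\left(-\pi\sqrt{\alpha m}-C\frac{\sqrt m}{\log m}\right).
\]
\end{theorem}

No analyticity of $\psi$ is required. The proof uses only the orders in $[\alpha,(1+\alpha)/2]$ and the positive integers.

\subsection{Convergence theorem and an optimal transformation}

It is convenient to describe the pair $(\psi,h)$ by the odd increasing function
\[
\nu(\ell)=\psi^{-1}(\chi(\ell))/h .
\]
With $\ell_j=\nu^{-1}(j)$ we have $x_j=\chi(\ell_j)$ and $w_j=\chi'(\ell_j)/\nu'(\ell_j)$. Thus $\nu'$ is the density of the nodes on a logarithmic scale. We call $(\psi,h)$ \emph{$d$-regular} if $w_0\le1$ and $\nu$ is analytic near the rectangle $|\Re\ell|\le\ell_{n+1}$, $|\Im\ell|\le d$, with
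\[
|\arg\nu'|\le\pi/4\quad\text{and}\quad 1/m\le|\nu'|\le m
\]
on that rectangle. The following theorem is proved in Section~\ref{sec:proof-upper}.

\begin{theorem}
\label{thm:upper}
Let $0<\alpha<1$, $0<d<\pi$ and $m\ge2/d$. Let $f$ satisfy Assumption~\ref{ass} with exponent $\alpha$, let $g\in\Hinf(\Lens_d)$, and let $(\psi,h)$ be $d$-regular. Then
\[
E_n(f,g)\le Cm^CK\|g\|_{\Hinf(\Lens_d)}\,\varepsilon_n,\qquad
\varepsilon_n=\E^{-\alpha\ell_n}+\max_{0\le t\le\ell_{n+1}}\E^{-\alpha t-\pi\Im\nu(t+\I d)},
\]
where $C$ depends only on $\alpha$, $d$ and $r$.
\end{theorem}

The form of $\varepsilon_n$ suggests a density that decreases linearly in $|\ell|$. Let $L$ be the positive root of $\alpha L^2/(2\pi d)+(1+\alpha/d)L=n$. We define the \emph{tapered transformation} by $h=1$ and $\psi=\chi\circ\nu^{-1}$, where
\begin{equation}
\label{eq:tapered}
\nu(\ell)=\int_0^\ell\left\{1+\frac{4\alpha}{\pi d}\log\left(1+\frac{\sinh^2(L/8)}{\cosh^2(t/8)}\right)\right\}\D t .
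\end{equation}
The next corollary is proved in Section~\ref{sec:proof-cor}.

\begin{cor}
\label{cor:rates}
The following pairs consist of a symmetric transformation and a mesh size, are $d$-regular for all large $n$, and satisfy the stated bounds.
\begin{enumerate}
\item[(a)] SE transformation, $h=c_0/\sqrt n$: \ $\varepsilon_n=\E^{-\alpha nh}+\E^{-\pi d/h}$. In particular, the choice $h=\sqrt{\pi d/(\alpha n)}$ gives $\varepsilon_n=2\exp(-\sqrt{\pi d\alpha n})$.
\item[(b)] DE transformation, $h=\log(c_0n)/n$: \ $\varepsilon_n=\exp(-(2+o(1))\sqrt{\pi d\alpha n/\log n})$.
\item[(c)] Tapered transformation: \ $\varepsilon_n\le C\exp(-\sqrt{\pi d\alpha m})$.
\end{enumerate}
\end{cor}

By (a), the SE formula is asymptotically faster than the DE formula in every case of Theorem~\ref{thm:DE}. The rate in (c) is optimal in two senses, as is proved in Section~\ref{sec:proof-opt}.

\begin{theorem}
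\label{thm:opt}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(a)] Over all symmetric transformations and mesh sizes,
\[
\inf_{\psi,h}\mathcal E_n(\alpha;\psi,h)=\exp\bigl(-(\pi+o(1))\sqrt{\alpha m}\bigr).
\]
\item[(b)] Let $0<d<\pi$ and $f=\kappa_\alpha$. For any subspaces $X_m\subset C[0,1]$ of dimension at most $m$,
\[
\sup_{\|g\|_{\Hinf(\Lens_d)}\le1}\ \inf_{v\in X_m}\|p-v\|_\infty\ge\exp\bigl(-(1+o(1))\sqrt{\pi d\alpha m}\bigr).
\]
\end{enumerate}
\end{theorem}

\section{Resolvent of the integration matrix}
\label{sec:resolvent}

Singular kernels bring the resolvent of $A$ into play arbitrarily close to the origin. Since the weights $w_j$ are exponentially small, we need bounds that do not depend on them.

\begin{lemma}
\label{lem:res}
If $Z$ is a diagonal matrix whose entries have nonnegative real parts, then $Z+T$ is invertible and $\|(Z+T)^{-1}\|_2\le600m^3$.
\end{lemma}

\begin{proof}
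Let $(Z+T)\bs y=\bs b$, and write $\|\cdot\|$ for $\|\cdot\|_2$. Taking the real part of $\bs y^*\bs b$ gives
\begin{equation}
\label{eq:energy}
\bs y^*(\Re Z)\bs y+\tfrac12|\one^\T\bs y|^2\le\|\bs y\|\|\bs b\| .
\end{equation}
Let $X=\diag[-n,\dots,n]$ and $q=2\Re(\bs y^*XS\bs y)=\sum_{j,k}(j-k)\sigma_{j-k}\bar y_jy_k$. Taking the real part of $\bs y^*X\bs b$ and using \eqref{eq:energy}, we obtain
\begin{equation}
\label{eq:q1}
-q\le4n\|\bs y\|\|\bs b\|+n\sqrt m\,\|\bs y\||\one^\T\bs y|\le2m\|\bs y\|\|\bs b\|+\tfrac1{26}\|\bs y\|^2+\tfrac{13}2m^3|\one^\T\bs y|^2 .
\end{equation}
Next, put $G(\theta)=\sum_{j,k}\bar y_jy_k\cos((j-k)\theta)$. Integration by parts in \eqref{eq:sigma} yields
\[
q=\frac{G(0)-G(\pi)}{\pi^2}+\frac1\pi\int_0^\pi\frac{G(0)-G(\theta)}{\theta^2}\D\theta .
\]
We have $G(0)=|\one^\T\bs y|^2$, $0\le G\le m\|\bs y\|^2$, $\int_0^\pi G\D\theta=\pi\|\bs y\|^2$, and $|G(0)-G(\theta)|\le\frac12m^3\theta^2\|\bs y\|^2$. Splitting the integral at $\theta=1/(10m^3)$ therefore gives
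\begin{equation}
\label{eq:q2}
q\le\Bigl(\frac1{\pi^2}+\frac{10m^3}\pi\Bigr)G(0)+\frac1\pi\Bigl(\frac1{20}-\frac{\pi-0.1}{\pi^2}\Bigr)\|\bs y\|^2\le4m^3|\one^\T\bs y|^2-\frac1{13}\|\bs y\|^2 .
\end{equation}
Adding \eqref{eq:q1} and \eqref{eq:q2}, and using \eqref{eq:energy} once more, we find $\|\bs y\|^2/26\le23m^3\|\bs y\|\|\bs b\|$.
\end{proof}

Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $A$, with multiplicity. Part (a) below says that their location, studied by \citet{han14} for the matrix $T$, need not be assumed. Part (b) says that their moduli are distributed like the weights.

\begin{cor}
\label{cor:res}
The following hold with absolute constants.
\begin{enumerate}
\item[(a)] $\Re\lambda_k>0$ for all $k$, and $\|(I-sA)^{-1}\|\lesssim1$ for $\Re s\le0$. If $w_0\le1$, then $\|A\|_\infty\le3$, and the same bound holds for $|s|\le1/4$.
\item[(b)] $\bigl|\sum_k\log^+(s|\lambda_k|)-\sum_j\log^+(sw_j)\bigr|\le Cm\log m$ for all $s>0$.
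\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{lem:res} with $Z=0$ shows that $A$ is invertible. For $s\ne0$ with $\Re s\ge0$, take $Z=(sW)^{-1}$. Then $I+sA=(Z+T)Z^{-1}$, so
\[
(I+sA)^{-1}=Z(Z+T)^{-1}=I-T(Z+T)^{-1}.
\]
This gives the first part of (a). The second part follows from $\sum_jw_j\le2$ and the Neumann series.

For (b), let $s>0$, and let $\Delta$ be the diagonal matrix with entries $\max\{1,Z_{jj}\}$. The matrix $(Z+T)\Delta^{-1}$ and its inverse both have norm $\lesssim1$. Hence
\[
\log|\det(I+sA)|=\log\det(\Delta Z^{-1})+O(m\log m)=\sum_j\log^+(sw_j)+O(m\log m).
\]
By (a), $|1+s\lambda_k|$ lies between $\max\{1,s|\lambda_k|\}$ and twice that number.
\end{proof}

\section{Analysis of the stability function}
\label{sec:R}

Define
\begin{equation}
\label{eq:R}
R(s)=1-s\,\one^\T W(I+sA)^{-1}\one .
\end{equation}
In Runge--Kutta terminology, $R(-s)$ is the stability function for the matrix $A$ and the weights $w_j$. Thus $R(s)$ approximates $\E^{-s}$. This section bounds its modulus from below, determines its sign, and connects it with the error $E_n$.

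\subsection{Modulus and sign}

Since $T-\one\one^\T=-T^\T$, the formula for the determinant of a rank-one perturbation gives
\begin{equation}
\label{eq:Blaschke}
R(s)=\frac{\det(I-sT^\T W)}{\det(I+sA)}=\prod_{k=1}^m\frac{1-s\lambda_k}{1+s\lambda_k}.
\end{equation}
Put $L_k=-\log|\lambda_k|$. For $s>0$ and $\Re\lambda>0$, the modulus of $(1-s\lambda)/(1+s\lambda)$ is at most $1$, and it does not increase when $\lambda$ is replaced with $|\lambda|$. Therefore, for real $t$,
\begin{equation}
\label{eq:Newman}
0\ge\log|R(\E^t)|\ge-\sum_{k=1}^m\log\coth\frac{|t-L_k|}2,\qquad\text{where}\quad\int_{-\infty}^\infty\log\coth\frac{|t|}2\D t=\frac{\pi^2}2 .
\end{equation}

The next lemma is the key to all lower bounds for the Sinc convolution.

\begin{lemma}
\label{lem:sign}
For every symmetric transformation and mesh size, $R(s)<0$ for all $s\ge22m^2/w_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Blaschke}, $R(s)\to-1$ as $s\to\infty$. It thus suffices to derive a contradiction from $R(s)=0$ and $sw_0\ge22m^2$.

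Put $\bs v=(I+sA)^{-1}\one$ and $\bs y=sW\bs v$. Then $\one^\T\bs y=1$, and hence $\bs v=\one-T\bs y=\frac12\one-S\bs y$. We fold $\bs y$ at its centre. Let $\tilde w_0=w_0/2$ and $\tilde w_j=w_j$ for $j\ge1$, and set
\[
a_j=s\tilde w_jv_{-j},\quad b_j=s\tilde w_jv_j\quad(0\le j\le n),\qquad a(z)=\sum_{j=0}^na_jz^j,\quad b(z)=\sum_{j=0}^nb_jz^j .
\]
With $P=a(1)$ and $Q=b(1)$, we have $P+Q=1$. Because $w_{-j}=w_j$, for $0\le j\le n$ we have
\begin{equation}
\label{eq:fold}
v_j=\frac12-\sum_{k=0}^n(\sigma_{j-k}b_k+\sigma_{j+k}a_k),\qquad v_{-j}=\frac12+\sum_{k=0}^n(\sigma_{j-k}a_k+\sigma_{j+k}b_k).
\end{equation}
Let $\langle\cdot\rangle$ denote integration against $\mu$. By \eqref{eq:moment}, $\sum_{j,k}\sigma_{j+k}a_jb_k=\frac12PQ-\frac12\langle ab\rangle$, and likewise for the pairs $(a,a)$ and $(b,b)$.

We now derive three identities. First, insert \eqref{eq:fold} into the trivial equality $\sum_jb_jv_{-j}=\sum_ja_jv_j$. The terms containing $\sigma_{j-k}$ cancel by skew-symmetry, and there remains $Q+Q^2-\langle b^2\rangle=P-P^2+\langle a^2\rangle$. Since $P+Q=1$, this means
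\begin{equation}
\label{eq:id1}
\langle a^2+b^2\rangle=2Q^2 .
\end{equation}
Second, \eqref{eq:fold} and \eqref{eq:id1} give
\begin{equation}
\label{eq:id2}
N:=\sum_{j=0}^ns\tilde w_jv_j^2=\sum_{j=0}^nb_jv_j=\frac Q2-\frac{PQ}2+\frac{\langle ab\rangle}2=\frac14\langle(a+b)^2\rangle .
\end{equation}
Third, let $\omega=\langle a-b\rangle$. The case $j=0$ of \eqref{eq:fold} reads $v_0=Q+\omega/2$.

By \eqref{eq:id1} and \eqref{eq:id2}, $Q^2=N+\frac14\langle(a-b)^2\rangle$. Substituting $Q=v_0-\omega/2$, we obtain
\begin{equation}
\label{eq:id3}
v_0^2-v_0\omega=N+\tfrac14U,\qquad U=\langle(a-b-\omega)^2\rangle .
\end{equation}
The polynomial $a-b-\omega$ has degree at most $n$, and it equals $-\omega$ at $z=0$ because $a_0=b_0$. Expansion in Legendre polynomials shows that $u(0)^2\le(n+1)^2\int_{-1}^0u^2\D z$ for every real polynomial $u$ of degree at most $n$. Since the density of $\mu$ is at least $2/\pi^2$, it follows that $U\ge2\omega^2/(\pi^2m^2)$. Hence $|v_0\omega|\le U/8+\pi^2m^2v_0^2$, and \eqref{eq:id3} gives
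\[
\tfrac18U+N\le(1+\pi^2m^2)v_0^2 .
\]
On the other hand, $N\ge\frac12sw_0v_0^2\ge11m^2v_0^2$, and $11m^2>1+\pi^2m^2$. Thus $v_0=0$, and then $N=U=0$. This forces $b=0$ and $a-b=0$, contrary to $P+Q=1$.
\end{proof}

\subsection{Value at the right endpoint}

Let $\bs\xi^\T=\one^\T T^{-1}$. Then $\bs\xi^\T A=\one^\T W$, which links $\bs\xi$ to $R$, and $\|\bs\xi\|\lesssim1$ by Lemma~\ref{lem:res}. We show that $\bs\xi^\T$ extracts the value at $x=1$ from any vector whose interpolant is accurate. All constants in this subsection are absolute.

\begin{lemma}
\label{lem:xi}
Let $\bs c\in\mathbb R^m$ and $H(\tau)=\sum_{k=-n}^nc_k\sinc(\tau-k)$. If $|H(\tau)|\le\delta$ for all real $|\tau|\ge n$, then $|\bs\xi^\T\bs c|\lesssim\delta+\E^{-m}\|\bs c\|$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}
\label{eq:inverse}
\sum_{j\in\mathbb Z}H'(j)=0,\qquad\sum_{j\in\mathbb Z}\sigma_{k-j}H'(j)=H(k)\quad(k\in\mathbb Z).
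\end{equation}
The one-sided series converge, being alternating up to absolutely summable terms. By linearity and translation, we may assume $H=\sinc$. Then $H'(0)=0$ and $H'(j)=(-1)^j/j$ otherwise, so the first identity is clear. The symmetric partial sums of $\sum_jH'(j)\sin((k-j)\theta)$ are uniformly $O(\theta)$ on $[0,\pi]$, and they tend to $\theta\cos k\theta$ for $\theta<\pi$. The second identity now follows from \eqref{eq:sigma}.

Let $V_j=1-\sum_k\xi_k\delta^{(-1)}_{k-j}$ for $j\in\mathbb Z$. Then $V_j=0$ for $|j|\le n$, and \eqref{eq:inverse} gives
\begin{equation}
\label{eq:dual}
\bs\xi^\T\bs c=-\sum_{|j|>n}V_jH'(j).
\end{equation}
For $j>n$ and for $j<-n$, the number $V_j$ differs from the constants $1$ and $1-\bs\xi^\T\one$, respectively, by at most $\|\bs\xi\|_1/(|j|-n)$.

Write $H(\tau)=\pi^{-1}\sin(\pi\tau)\phi(\tau)$, where $\phi(\tau)=\sum_k(-1)^kc_k/(\tau-k)$. Then $H'(j)=(-1)^j\phi(j)$ for $|j|>n$. Fix such a $j$, and let $\Pi(\tau)=\prod_{|k|\le n}(\tau-k)$. For $|\tau-j|\le\frac12$ we have $|(\tau-j)\phi(\tau)|\le\pi\delta/2$ and $|\Pi(\tau)/\Pi(j)|\le m+1$. Apply Bernstein's inequality at $\tau=j$ to the polynomial $(\tau-j)\phi(\tau)\Pi(\tau)/\Pi(j)$, whose degree is at most $m$. This gives $|\phi(j)|\le\pi m(m+1)\delta$.

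The rational function $\phi$ has at most $2m$ intervals of monotonicity on $(n,\infty)$, and also on $(-\infty,-n)$. Hence both $\sum_{j>n}(-1)^j\phi(j)$ and $\sum_{j<-n}(-1)^j\phi(j)$ are $\lesssim\delta$ in modulus. Finally, $|\phi(j)|\le\|\bs c\|_1/(|j|-n)$. Splitting the sum at $|j|-n=\E^m$, we get $\sum_{|j|>n}|\phi(j)|/(|j|-n)\lesssim\delta+\E^{-m}\|\bs c\|$. These bounds, inserted into \eqref{eq:dual}, prove the lemma.
\end{proof}

\begin{lemma}
\label{lem:end}
We have $|\sum_jw_j-1|\le2E_n(1,1)$. Furthermore, let $p\in C[0,1]$ be real with $p(0)=0$, let $\bs p\in\mathbb R^m$, and put
\[
\delta=\|p-\PP\bs p\|_\infty,\qquad\delta'=\max_{x\notin(x_{-n},x_n)}|p(x)-p(1)x| .
\]
Then $|\bs\xi^\T\bs p-p(1)|\lesssim\delta+\delta'+\|p\|_\infty\{E_n(1,1)+\E^{-m}\}$.
\end{lemma}

\begin{proof}
Let $\bs x=[x_j]_j$, so that $\|\bs x-A\one\|_\infty\le E_n(1,1)$. The central entries of $\bs x$ and $A\one$ are $\frac12$ and $\frac12\sum_jw_j$, which proves the first claim. Since $\bs\xi^\T A\one=\sum_jw_j$, we also get $|\bs\xi^\T\bs x-1|\lesssim E_n(1,1)$.

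Let $l$ be the linear function in \eqref{eq:P} for the vector $\bs p$. Comparing values at $0$ and $1$ shows that $|l(x)-p(1)x|\le\delta$ on $[0,1]$. Hence $|\bs\xi^\T\V l-p(1)|\lesssim\delta+\|p\|_\infty E_n(1,1)$. For $\bs c=\bs p-\V l$, the function $H$ of Lemma~\ref{lem:xi} is $(\PP\bs p-l)(\psi(h\tau))$, which is bounded by $2\delta+\delta'$ for $|\tau|\ge n$. As $\|\bs c\|_\infty\le2\|p\|_\infty+2\delta$, that lemma completes the proof.
\end{proof}

\section{Proof of the convergence theorems}
\label{sec:upper}

\subsection{Contour integrals for the error}

Let $\varrho\in\{n+\frac14,n+\frac34\}$. Let $\gamma$ be a positively oriented, piecewise smooth Jordan curve that meets the real axis only at $\pm\varrho$, and does so transversally. If $\phi$ is analytic inside and on $\gamma$, the residue theorem gives, for real $\tau\ne\pm\varrho$,
\begin{equation}
\label{eq:interp}
1_{\{|\tau|<\varrho\}}\phi(\tau)-\sum_{j=-n}^n\phi(j)\sinc(\tau-j)=\frac{\sin\pi\tau}{2\pi\I}\oint_\gamma\frac{\phi(\zeta)\D\zeta}{(\zeta-\tau)\sin\pi\zeta}.
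\end{equation}
For integers $N<k$ and nonreal $\zeta$, the integral $\int_N^k(\zeta-\tau)^{-1}\sin\pi\tau\D\tau$ is bounded by an absolute constant. To see this, integrate by parts where $|\tau-\Re\zeta|\ge1$. On the remaining interval, use the fact that $1_{[N,k]}(\tau)\sin\pi\tau$ is Lipschitz on $\mathbb R$ with constant $\pi$. Let $G_k(\zeta)$ be the limit of the integral as $N\to-\infty$. Integrating \eqref{eq:interp} in $\tau$, we obtain for $|k|\le n$
\begin{equation}
\label{eq:indef}
\int_{-\varrho}^k\phi(\tau)\D\tau-\sum_{j=-n}^n\delta^{(-1)}_{k-j}\phi(j)=\frac1{2\pi\I}\oint_\gamma\frac{\phi(\zeta)G_k(\zeta)}{\sin\pi\zeta}\D\zeta .
\end{equation}
The limit $k\to\infty$ gives the same formula for $\int_{-\varrho}^\varrho\phi\D\tau-\sum_j\phi(j)$.

Now take $\varrho=n+\frac14$, $z=\psi(h\zeta)$ and $\phi(\zeta)\D\zeta=y(z)\D z$. Then
\begin{equation}
\label{eq:split}
(\V\J-A\V)y=\bs q^0[y]+\bs q^+[y]+\bs q^-[y],\qquad\bs q^0[y]=\one\int_0^{\psi(-\varrho h)}y(x)\D x,
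\end{equation}
where $\bs q^\pm[y]$ are the contributions to \eqref{eq:indef} of the upper and lower halves $\gamma^\pm$ of $\gamma$. Each half may be deformed within its own half-plane, as long as $\phi$ stays analytic, and
\begin{equation}
\label{eq:qbound}
\|\bs q^\pm[y]\|_\infty\le C\int_{\gamma^\pm}\frac{|y(z)||\mathrm dz|}{|\sin\pi\zeta|}.
\end{equation}

For the rest of this subsection, assume the hypotheses of Theorem~\ref{thm:upper}, and normalize $K=\|g\|_{\Hinf(\Lens_d)}=1$. Define an upward contour $\Gamma(\theta_1,\theta_2)$ as follows. It comes in along the ray $\arg s=\theta_1$, follows $|s|=r$ to $-\I r$, and follows the imaginary axis to $\I r$, passing the origin on the right along $|s|=\frac14$. It then follows $|s|=r$ to the ray $\arg s=\theta_2$, and leaves along that ray. We use
\[
\Gamma^0=\Gamma(-\pi,\pi),\qquad\Gamma^\pm=\Gamma(-\pi\mp d/2,\ \pi\mp d/2).
\]
On each of them, Corollary~\ref{cor:res} gives $\|(I-sA)^{-1}\|\lesssim1$, and hence $\|A(I-sA)^{-1}\|\lesssim1/|s|$. Put
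\[
y_s(z)=g(z)+s\int_0^z\E^{s(z-t)}g(t)\D t,\qquad\text{so that}\quad y_s=g+s\J y_s .
\]
Laplace inversion and Cauchy's formula give, on any of the three contours,
\begin{equation}
\label{eq:Dunford}
p=\frac1{2\pi\I}\int\hat f(s)\,\J y_s\D s,\qquad F(A)=\frac1{2\pi\I}\int\hat f(s)A(I-sA)^{-1}\D s .
\end{equation}
In particular, $\|F(A)\|\lesssim1$. Let $d_1=d-1/m$, $\theta_d=\max\{d/2,\pi/4\}$, and
\[
\Theta(t,s)=\min\{\E^{-|t|},(1+|s|)^{-1}\}.
\]
Splitting the rays at $|s|=\E^{|t|}$ shows that, on each contour,
\begin{equation}
\label{eq:Theta}
\int|\hat f(s)|\Theta(t,s)|\mathrm ds|\le C\E^{-\alpha|t|}.
\end{equation}

\begin{lemma}
\label{lem:ys}
Let $z=\chi(\ell)$ with $|\Im\ell|\le d_1$. If $|s|\le r$ or $|\arg(-sz)|\le\theta_d$, then $|\chi'(\ell)y_s(z)|\lesssim\Theta(\Re\ell,s)$. This applies to all $s\in\Gamma^\pm$ when $\pm\Im\ell\ge0$, and to all $s\in\Gamma^0$ when $\ell$ is real.
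\end{lemma}

\begin{proof}
We have $|\chi'(\ell)|\le C\E^{-|\Re\ell|}$, and the segment $(0,z]$ lies in $\Lens_d$. If $|s|\le r$, then $|y_s|\le C$, and we are done. Otherwise, write
\[
y_s(z)=\E^{sz}g(z)+s\int_0^z\E^{s(z-t)}\{g(t)-g(z)\}\D t .
\]
On the segment, $|\E^{s(z-t)}|\le\E^{-c|s||z-t|}$, because $\theta_d<\pi/2$. By Koebe's theorem, $\Lens_d$ contains the disc with centre $z$ and radius $\rho=|\chi'(\ell)|/(4m)$. In particular, $\rho\le|z|$. The Schwarz lemma gives $|g(t)-g(z)|\le2\min\{1,|z-t|/\rho\}$. Thus $|y_s(z)|\le C\min\{1,1/(|s|\rho)\}$, which proves the bound.

On the rays of $\Gamma^+$ we have $\arg(-s)=-d/2$, whereas $0\le\arg z\le d$ if $\Im\ell\ge0$. Hence $|\arg(-sz)|\le d/2$. The other cases are similar.
\end{proof}

The next lemma rotates the two halves of the error in opposite directions. It is this step that allows $d$ to range up to $\pi$, instead of $\pi/2$, and yields the sharp constants.

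\begin{lemma}
\label{lem:rotate}
The error at the nodes is
\[
\V p-F(A)\V g=\sum_{*\in\{0,+,-\}}\frac1{2\pi\I}\int_{\Gamma^*}\hat f(s)(I-sA)^{-1}\bs q^*[y_s]\D s .
\]
\end{lemma}

\begin{proof}
From $y_s=g+s\J y_s$ we get
\[
\V\J y_s-A(I-sA)^{-1}\V g=(I-sA)^{-1}(\V\J-A\V)y_s .
\]
By \eqref{eq:Dunford} and \eqref{eq:split}, the formula holds with $\Gamma^0$ in place of all three contours. The vector $\bs q^+[y_s]$ is an entire function of $s$. To estimate it between the rays of $\Gamma^0$ and $\Gamma^+$, where $-d/2\le\arg(-s)\le0$, use a path $\gamma^+$ on which $0\le\Im\ell\le\min\{d_1,\pi/4\}$. Lemma~\ref{lem:ys} then shows that $\bs q^+[y_s]=O(1/|s|)$ in these sectors, for fixed $n$. Hence $\Gamma^0$ can be deformed into $\Gamma^+$ in the term containing $\bs q^+$. The term containing $\bs q^-$ is symmetric.
\end{proof}

\subsection{Convergence for regular transformations}
\label{sec:proof-upper}

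\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Keep the normalization above. Let $\Lambda=\nu^{-1}(\varrho)$, so that $\ell_n\le\Lambda\le\ell_{n+1}\le m^2$. Since $\Re\nu'>0$, the function $\nu$ is injective on the rectangle $|\Re\ell|\le\Lambda$, $|\Im\ell|\le d_1$, and $\Im\nu$ has the sign of $\Im\ell$. Take for $\gamma$ the image of its boundary.

The vertical sides are mapped into the cones $|\Re\zeta\mp\varrho|\le|\Im\zeta|$, where $|\sin\pi\zeta|\ge c$. On the upper side,
\[
\Im\nu(t+\I d_1)\ge c/m\quad\text{and}\quad\Im\nu(t+\I d_1)\ge\Im\nu(t+\I d)-1 .
\]
Since $|\sin\pi\zeta|\ge\sinh(\pi|\Im\zeta|)$, and since $\nu$ is odd and real on $\mathbb R$, it follows that
\begin{equation}
\label{eq:eps}
\oint\frac{\E^{-\alpha|\Re\ell|}}{|\sin\pi\nu(\ell)|}|\mathrm d\ell|\lesssim\varepsilon_n .
\end{equation}
Insert Lemma~\ref{lem:ys} into \eqref{eq:split}, \eqref{eq:qbound} and Lemma~\ref{lem:rotate}, and integrate first in $s$ by \eqref{eq:Theta}. The terms with $\bs q^\pm$ are bounded by \eqref{eq:eps}, and the term with $\bs q^0$ by $\int_\Lambda^\infty\E^{-\alpha t}\D t$, up to factors $Cm^C$. Thus $\|\V p-F(A)\V g\|\lesssim\varepsilon_n$.

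It remains to show that $\|p-\PP\V p\|_\infty\lesssim\varepsilon_n$. The first integral in \eqref{eq:Dunford}, taken over $\Gamma^+$ and over $\Gamma^-$, continues $p$ analytically to the upper and the lower half of $\Lens_d$. There, $p'=(2\pi\I)^{-1}\int_{\Gamma^\pm}\hat f(s)y_s\D s$. Let $\tilde p(z)=p(z)-p(1)z$. By Lemma~\ref{lem:ys} and \eqref{eq:Theta}, $|(\tilde p\circ\chi)'(\ell)|\lesssim\E^{-\alpha|\Re\ell|}$ for $|\Im\ell|\le d_1$. Since $\tilde p(0)=\tilde p(1)=0$, integration gives
\begin{equation}
\label{eq:ptilde}
|\tilde p(\chi(\ell))|\lesssim\E^{-\alpha|\Re\ell|}\qquad(|\Im\ell|\le d_1).
\end{equation}
Consequently, the linear function $l$ in \eqref{eq:P} for $\V p$ satisfies $|l(x)-p(1)x|\lesssim\E^{-\alpha\ell_n}$. It therefore suffices to bound
\[
\tilde p(\psi(h\tau))-\sum_{j=-n}^n\tilde p(x_j)\sinc(\tau-j),\qquad\tau\in\mathbb R .
\]
Choose $\varrho\in\{n+\frac14,n+\frac34\}$ with $||\tau|-\varrho|\ge\frac14$. Then $|\zeta-\tau|\ge c/m$ on $\gamma$, and $|\mathrm d\zeta|\le m|\mathrm d\ell|$. By \eqref{eq:eps} and \eqref{eq:ptilde}, the right-hand side of \eqref{eq:interp} is $\lesssim\varepsilon_n$. If $|\tau|>\varrho$, the missing term $\tilde p(\psi(h\tau))$ is $\lesssim\E^{-\alpha\ell_n}$ by \eqref{eq:ptilde}.
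\end{proof}

\subsection{The three transformations}
\label{sec:proof-cor}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
(a) Here $\nu(\ell)=\ell/h$, and the claims are immediate.

(b) The logarithmic derivative of $\psi'$ is $\tanh u-\pi\cosh u\tanh(\frac\pi2\sinh u)$, which is negative for $u>0$. We have $\nu(\ell)=h^{-1}\arsinh(\ell/\pi)$, $\nu'(\ell)=h^{-1}(\pi^2+\ell^2)^{-1/2}$, and $\ell_n\sim\ell_{n+1}\sim\pi c_0n/2$. Since $\Re(\pi^2+\ell^2)\ge\pi^2-d^2$, the pair is $d$-regular for large $n$. The function $h\Im\nu(t+\I d)$ is positive, continuous, independent of $n$, and asymptotic to $d/t$ as $t\to\infty$. Hence the minimum of $\alpha t+\pi\Im\nu(t+\I d)$ is $(2+o(1))\sqrt{\pi d\alpha/h}$.

(c) For $B>0$, the function $y\log(1+B/y)$ increases with $y$. So $\nu'(\ell)\cosh^2(\ell/8)$ increases for $\ell>0$, and $\psi'=1/(4\nu'(\ell)\cosh^2(\ell/2))$ decreases. Thus $\psi$ is a symmetric transformation, and $w_0\le1/4$.

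For $|\Im\ell|\le\pi$, the number $v=\sinh^2(L/8)/\cosh^2(\ell/8)$ satisfies $|\arg v|\le\pi/4$. The same is then true of $\log(1+v)=\int_0^1v(1+uv)^{-1}\D u$. Therefore $|\arg\nu'|\le\pi/4$ and $1\le|\nu'|\le CL$, which gives $d$-regularity for large $n$.

For real $\ell\in[0,L]$ we have $\log(1+v)\le(L-\ell)/4+\log2$. The definition of $L$ then gives $\nu(L)\le n$, that is, $\ell_n\ge L$. For $\Re\ell=t\ge0$ we have $\Re\log(1+v)\ge\log|v|\ge(L-t)/4-C$. Hence
\[
\pi\Im\nu(t+\I d)=\pi\int_0^d\Re\nu'(t+\I y)\D y\ge\alpha(L-t)-C .
\]
Thus $\varepsilon_n\le C\E^{-\alpha L}$, and $\alpha L\ge\sqrt{\pi d\alpha m}-C$.
\end{proof}

\subsection{Sharper estimates for the DE transformation}

Theorem~\ref{thm:upper} is limited to exponents below $1$. For $g=1$ this restriction can be removed. From now on, let $s_1=44m^3$.

\begin{lemma}
\label{lem:DE}
In cases (a) and (b) of Theorem~\ref{thm:DE}, the following hold.
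\begin{enumerate}
\item[(i)] $\|p-\PP\V p\|_\infty+E_n(1,1)\lesssim\exp(-cn/\log n)$.
\item[(ii)] $|R(s)-\E^{-s}|\lesssim\exp(-cn/\log^2n)$ for $|s|=\frac14$ and for $\frac14\le s\le s_1$.
\item[(iii)] $E_n(f,1)\le\exp(-(2\pi-o(1))\sqrt{\beta/h})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Now $y_s(z)=\E^{sz}$. Fix $d\in(0,\pi)$, and put
\[
t_s=1+\log^+|s|,\qquad\eta_s=\arctan\frac d{\pi+t_s}<\frac\pi4 .
\]
Take for $\gamma$ the boundary of the rectangle $|\Re u|\le\varrho h$, $|\Im u|\le\eta_s$, where $u=h\zeta$. In this rectangle, $\ell=\pi\sinh u$ satisfies
\[
|\Im\ell|\le(\pi+|\Re\ell|)\tan\eta_s,\qquad|\mathrm d\ell/\mathrm du|\le Cn .
\]
On its vertical sides, $|\Re\ell|\ge cn$ and $|\sin\pi\zeta|\ge c$.

Let $s\in\Gamma^\pm$ or $|s|\le\frac14$, and let $u\in h\gamma^\pm$. We claim that $|\chi'(\ell)\E^{sz}|\le C\Theta(\Re\ell,s)$. If $|\Re\ell|\le t_s$, then $0\le\pm\Im\ell\le d$. Hence $|\E^{sz}|\le C\E^{-c|s||z|}$, and the claim follows from $\chi'(\ell)=z(1-z)$. If $|\Re\ell|\ge t_s$, then $|sz|\le1$ or $|s(1-z)|\le1$. Since $\Re s\le\frac14$, we get $|\E^{sz}|\le C$, and the claim follows from $|\chi'(\ell)|\le C\E^{-|\Re\ell|}$. If $d=\pi/4$, the same argument applies to negative real $s$ on both halves of $\gamma$.

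In all these cases, \eqref{eq:qbound} yields
\begin{equation}
\label{eq:DEq}
\|\bs q^\pm[y_s]\|\lesssim\frac{t_s}{1+|s|}\E^{-\pi\eta_s/h}+\Theta(cn,s).
\end{equation}
Moreover, for $\Re s\le0$ with $|\arg(-s)|\le d/2$, and for bounded $s$, the integrals of $|y_s|$ over $(0,\psi(-\varrho h))$ and $(\psi(\varrho h),1)$ are at most $C\Theta(cn,s)$.

(i) Here $p(x)$ is $x^\beta/\Gamma(1+\beta)$ or $x\log x-x$. On the rectangle of fixed height $\eta_0$, the function $\tilde p(\chi(\ell))$ is analytic and $O(\E^{-c|\Re\ell|})$. As in the last step of Section~\ref{sec:proof-upper}, formula \eqref{eq:interp} gives $\|p-\PP\V p\|_\infty\lesssim\E^{-\pi\eta_0/h}+\E^{-cn}$. The same holds for $p(x)=x$. Together with \eqref{eq:DEq} for $s=0$, this also bounds $E_n(1,1)$.

(ii) Take $d=\pi/4$, and let $|s|=\frac14$ or $-s_1\le s\le-\frac14$. Then $\eta_s\ge c/\log m$. By \eqref{eq:DEq} and the case $k\to\infty$ of \eqref{eq:indef}, both $(\V\J-A\V)y_s$ and $\int_0^1y_s\D x-\one^\T W\V y_s$ are $\lesssim\exp(-cn/\log^2n)$ in norm. The assertion follows from Corollary~\ref{cor:res} and the identities
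\begin{align*}
(I-sA)^{-1}\one-\V y_s&=-s(I-sA)^{-1}(\V\J-A\V)y_s,\\
R(-s)-\E^s&=s\Bigl\{\one^\T W(I-sA)^{-1}\one-\int_0^1y_s\D x\Bigr\}.
\end{align*}

(iii) In both cases, $|\hat f(s)|\le Ct_s|s|^{-\beta}$ on the contours. Lemma~\ref{lem:rotate} and \eqref{eq:DEq} give
\[
\|\V p-F(A)\one\|\lesssim\E^{-c/h}+\int_1^\infty t^2\exp\Bigl(-\beta t-\frac\pi h\arctan\frac d{\pi+t}\Bigr)\D t=\exp\Bigl(-(2+o(1))\sqrt{\frac{\pi d\beta}h}\Bigr).
\]
Add the interpolation error from (i), and recall that $d<\pi$ is arbitrary.
\end{proof}

\section{Proof of the lower bounds}
\label{sec:lower}

\subsection{The DE transformation}
\label{sec:proof-DE}

\begin{proof}[Proof of Theorem~\ref{thm:DE}]
Consider first cases (a) and (b). In view of Lemma~\ref{lem:DE}(iii), only the lower bound is needed. Put $D=\bs\xi^\T F(A)\one-p(1)$. By Lemmas~\ref{lem:end} and~\ref{lem:DE}(i),
\begin{equation}
\label{eq:D1}
|D|\lesssim E_n(f,1)+\exp(-cn/\log n).
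\end{equation}
By \eqref{eq:Dunford}, \eqref{eq:R} and $\bs\xi^\T A=\one^\T W$,
\[
D=\frac1{2\pi\I}\int_{\Gamma^0}\hat f(s)\frac{R(-s)-\E^s}s\D s .
\]
Deform the contour into the circle $|s|=\frac14$ and the two sides of $(-\infty,-\frac14]$. The two sides contribute
\[
b_0\int_{1/4}^\infty s^{-\beta-1}\{\E^{-s}-R(s)\}\D s,
\]
where $b_0=\sin(\pi\beta)/\pi$ in case (a), and $b_0=-1$ in case (b). In both cases, $b_0\ne0$. The circle and the interval $[\frac14,s_1]$ are controlled by Lemma~\ref{lem:DE}(ii). For large $n$ we have $w_0=\pi h/4\ge1/(2m)$, so Lemma~\ref{lem:sign} shows that $R<0$ on $[s_1,\infty)$. Therefore
\begin{equation}
\label{eq:D2}
|D|\ge|b_0|\int_{\log s_1}^\infty\E^{-\beta t}|R(\E^t)|\D t-Cm^C\exp(-cn/\log^2n).
\end{equation}

We next count the eigenvalues. Let $N(t)$ be the number of $k$ with $L_k\le t$. It is the right derivative of the convex function $\Phi(t)=\sum_k(t-L_k)_+$. We have $\log w_j=-|\ell_j|+O(\log m)$. For $0\le t\le\ell_n$, the number of $j$ with $|\ell_j|\le t$ is $(2/h)\arsinh(t/\pi)+O(1)$. Hence Corollary~\ref{cor:res}(b) gives
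\[
\Phi(t)=\frac2h\int_0^t\arsinh\frac\tau\pi\D\tau+O(m\log m)\qquad(0\le t\le\ell_n).
\]
Put $t_*=\pi/\sqrt{\beta h}$ and $u=n^{1/4}$. By convexity, $N(t)$ lies between the backward and forward difference quotients of $\Phi$ with step $u$. Since $u=o(t_*)$ and $m\log m/u=o(1/h)$, we obtain
\begin{equation}
\label{eq:count}
N(t)=\frac2h\log\frac{2t}\pi+o(1/h)\qquad\text{uniformly for }t_*/2\le t\le3t_* .
\end{equation}

Fix $\epsilon\in(0,1)$, and let $I_*=[t_*,(1+\epsilon)t_*]$. This interval lies to the right of $\log s_1$ for large $n$. By \eqref{eq:count}, at most $(2\epsilon+o(1))/h$ of the $L_k$ are within distance $u$ of $I_*$. In the integral of the sum in \eqref{eq:Newman} over $I_*$, each of these contributes at most $\pi^2/2$. All the others together contribute $O(m\E^{-u})$. The mean of $\log|R(\E^t)|$ over $I_*$ is thus at least $-(\pi^2+o(1))/(ht_*)$. Jensen's inequality gives
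\[
\int_{I_*}\E^{-\beta t}|R(\E^t)|\D t\ge\exp\Bigl(-\beta(1+\epsilon)t_*-\frac{\pi^2+o(1)}{ht_*}\Bigr)=\exp\Bigl(-(2+\epsilon+o(1))\pi\sqrt{\frac\beta h}\Bigr).
\]
Since $1/h\sim n/\log n$ and $\epsilon$ is arbitrary, \eqref{eq:D1} and \eqref{eq:D2} prove cases (a) and (b).

For case (c), write $\err(f,g)=p-\PP F(A)\V g$. From $g=g(0)+\J g'$ we get
\[
\err(f,g)=bg(0)\err(\kappa_\beta,1)+\err(f_1,g)+b\err(\kappa_{\beta+1},g')-b\,\PP A^\beta(\V\J-A\V)g' .
\]
Here $\|A^\beta\|\lesssim1$ and $\|(\V\J-A\V)g'\|_\infty\le E_n(1,g')$. The kernels $f_1$, $\kappa_{\beta+1}$ and $1$ all satisfy Assumption~\ref{ass} with exponent $\beta'$. By Theorem~\ref{thm:upper} and Corollary~\ref{cor:rates}(b), the last three terms are at most $\exp(-(2-o(1))\sqrt{\pi d\beta'/h})$. Because $d\beta'>\pi\beta$, they are negligible compared with the first term, to which case (a) applies.
\end{proof}

\subsection{Arbitrary symmetric transformations}
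\label{sec:proof-barrier}

For an arbitrary transformation, Lemma~\ref{lem:DE}(ii) is not available. We remove the range $s\le s_1$ by taking a high difference with respect to the order $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
All constants in this proof depend only on $\alpha$. Write $\mathcal E=\mathcal E_n(\alpha;\psi,h)$. We may assume $\mathcal E\le1/16$. Then $E_n(1,1)\le1/4$, so $\frac12\le\sum_jw_j\le\frac32$ by Lemma~\ref{lem:end}. In particular, $w_0\ge1/(2m)$, and Lemma~\ref{lem:sign} gives $R<0$ on $[s_1,\infty)$.

Let $p_\beta(x)=x^\beta/\Gamma(1+\beta)$. The errors at $x=0$ and $x=x_{-n}$ show that both $|(A^\alpha\one)_{-n}|$ and $|(A^\alpha\one)_{-n}-p_\alpha(x_{-n})|$ are at most $E_n(\kappa_\alpha,1)$. Hence $x_{-n}^\alpha\le C\mathcal E$. Uniformly in $\beta\ge\alpha$, we have $|p_\beta|\le2$ and $|p_\beta(x)-p_\beta(1)x|\le C\min\{x,1-x\}^\alpha$. Lemma~\ref{lem:end} therefore shows that
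\[
D(\beta):=\one^\T WA^{\beta-1}\one-\frac1{\Gamma(1+\beta)}
\]
satisfies
\begin{equation}
\label{eq:Dbeta}
|D(\beta)|\le4^\beta\delta\quad(\beta\ge\alpha),\qquad\text{where }\delta=Cm^C(\mathcal E+\E^{-m}).
\end{equation}

For $|s|<\frac14$, the Neumann series gives $\E^{-s}-R(s)=-\sum_{j\ge1}(-s)^jD(j)$. Thus $|\E^{-s}-R(s)|\le8\delta s$ for $0<s\le\frac18$. For $0<\beta<1$, the formula $A^{\beta-1}=\pi^{-1}\sin(\pi\beta)\int_0^\infty s^{-\beta}(I+sA)^{-1}\D s$ gives
\[
D(\beta)=\frac{\sin\pi\beta}\pi\int_0^\infty s^{-\beta-1}\{\E^{-s}-R(s)\}\D s .
\]
With $\theta=(1-\alpha)/2$, it follows that
\begin{equation}
\label{eq:Mellin}
\Bigl|\int_{1/8}^\infty s^{-\beta-1}\{\E^{-s}-R(s)\}\D s\Bigr|\le C\delta\qquad(\alpha\le\beta\le\alpha+\theta).
\end{equation}

Let $k$ be an even integer with $|k-8\sqrt m/\log m|\le1$. Expanding $(1-s^{-\theta/k})^k$ by the binomial theorem and using \eqref{eq:Mellin}, we get
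\begin{equation}
\label{eq:filter}
\Bigl|\int_{1/8}^\infty s^{-\alpha-1}(1-s^{-\theta/k})^k\{\E^{-s}-R(s)\}\D s\Bigr|\le C2^k\delta .
\end{equation}
On $[\frac18,s_1]$, we have $|\E^{-s}-R(s)|\le2$ and
\[
(1-s^{-\theta/k})^k\le\Bigl(\frac{C\log m}k\Bigr)^k=\exp\bigl(-(4+o(1))\sqrt m\bigr).
\]
On $[s_1,\infty)$, the integrand is positive, and $\E^{-s}-R(s)\ge|R(s)|$. For large $m$ we have $\E^k\ge s_1$. For $s\ge\E^k$, we have $(1-s^{-\theta/k})^k\ge(1-\E^{-\theta})^k$. Put $\Lambda=\pi\sqrt{m/\alpha}$. By Jensen's inequality and \eqref{eq:Newman}, the integral over $[s_1,\infty)$ is at least
\[
\E^{-Ck}\int_k^{k+\Lambda}\E^{-\alpha t}|R(\E^t)|\D t\ge\E^{-Ck}\exp\Bigl(-\alpha k-\frac{\alpha\Lambda}2-\frac{\pi^2m}{2\Lambda}\Bigr)\ge\exp\bigl(-\pi\sqrt{\alpha m}-Ck\bigr).
\]
Since $\pi\sqrt\alpha<4$, the interval $[\frac18,s_1]$ is negligible in comparison. Thus \eqref{eq:filter} gives $\delta\ge\exp(-\pi\sqrt{\alpha m}-Ck)$, and the theorem follows from \eqref{eq:Dbeta}.
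\end{proof}

\subsection{Optimality of the tapered transformation}
\label{sec:proof-opt}

For part (b) of Theorem~\ref{thm:opt}, we use the following result.

\begin{theorem}[{\citet{fisher80}; see also \citet[Chapter~VIII]{pinkus85}}]
\label{thm:FM}
Let $\mu_0$ be a finite positive measure with compact support in the open unit disc. The Kolmogorov $m$-width in $L^2(\mu_0)$ of the unit ball of $\Hinf$ equals the infimum of $\|B\|_{L^2(\mu_0)}$ over all Blaschke products $B$ of degree at most $m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(a) The lower bound is Theorem~\ref{thm:barrier}. For the upper bound, apply Theorem~\ref{thm:upper} and Corollary~\ref{cor:rates}(c) with $g=1$, $K=4^\beta$ and $r=1$. For every fixed $d<\pi$, the tapered transformation then gives $\mathcal E_n\lesssim\exp(-\sqrt{\pi d\alpha m})$. Let $d\to\pi$.

(b) Fix $d'\in(d,\pi)$ and $\alpha'\in(\alpha,1)$. For $B$ in the unit ball of $\Hinf(\Lens_{d'})$, put $u(z)=\{z(1-z)\}^{\alpha'}B(z)$. Cauchy's estimate in the variable $\ell$ gives $|u'(z)|\le C|z(1-z)|^{\alpha'-1}$ on $\Lens_d$. Define
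\[
g(z)=\frac1{\Gamma(1-\alpha)}\int_0^z(z-t)^{-\alpha}u'(t)\D t,
\]
where the path is the segment from $0$ to $z$. Since $\alpha+(1-\alpha')<1$, H\"older's inequality shows that $\|g\|_{\Hinf(\Lens_d)}\le C$. The convolution \eqref{eq:p} of $\kappa_\alpha$ and $g$ equals $u$.

Let $\mu_0$ be the measure $(2\Lambda)^{-1}\E^{-2\alpha'|\ell|}\D\ell$ on $[-\Lambda,\Lambda]$. For $x=\chi(\ell)$ we have $x(1-x)\ge\E^{-|\ell|}/4$. Dividing $u$ and the elements of $X_m$ by $\{x(1-x)\}^{\alpha'}$, we see that the supremum in (b) is at least $c$ times the $m$-width in $L^2(\mu_0)$ of the unit ball of $\Hinf$ on the strip $|\Im\ell|<d'$. Theorem~\ref{thm:FM} applies after a conformal mapping.

A Blaschke factor of the strip with zero $\ell_0$ has modulus at least $\tanh(\pi|\ell-\Re\ell_0|/(4d'))$ for real $\ell$. By the integral in \eqref{eq:Newman}, the integral of its logarithm over $\mathbb R$ is at least $-\pi d'$. Jensen's inequality therefore bounds the width from below by
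\[
\exp\Bigl(-\frac{\alpha'\Lambda}2-\frac{\pi d'm}{2\Lambda}\Bigr).
\]
For $\Lambda=\sqrt{\pi d'm/\alpha'}$ this equals $\exp(-\sqrt{\pi d'\alpha'm})$. Let $d'\to d$ and $\alpha'\to\alpha$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

For the fractional integral of order $\alpha\in(0,1)$ of a constant, and with $d$ tending to $\pi$, the exponents obtained in this paper are
\[
2\pi\sqrt{\frac{\alpha n}{\log n}}\quad\text{(DE, exact)},\qquad\pi\sqrt{\alpha n}\quad\text{(SE)},\qquad\pi\sqrt{2\alpha n}\quad\text{(tapered)}.
\]
The last cannot be improved by any symmetric transformation, in the sense of Theorem~\ref{thm:barrier}. The proofs also show why the DE transformation loses its advantage. At the distance $\E^{-t}$ from an endpoint, its nodes have logarithmic density about $1/(ht)$. The stability function at $s=\E^t$ is then of size about $\exp(-\pi^2/(ht))$, and a kernel of order $\beta$ weights this scale by $\E^{-\beta t}$. The contributions do not cancel, and the largest one occurs at $t=\pi/\sqrt{\beta h}$.

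No new numerical experiments are reported here, but the results can be compared with Examples~7 and~8 of \citet{okayama25}. In those examples, $f$ is $\log t$ or $\kappa_{4/3}$, and $g(t)=\sqrt t$. With his mesh size, Corollary~\ref{cor:rates}(a) gives the SE rate $\exp(-\alpha\sqrt{\pi dn})$ for every $\alpha<1$, in agreement with his observations. Theorem~\ref{thm:DE} shows that both kernels destroy the almost exponential convergence of the DE formula, even for $g=1$. For $g(t)=\sqrt t$ itself, only upper bounds have been proved. The statements are asymptotic. The SE and DE exponents above differ by the slowly growing factor $\frac12\sqrt{\log n}$, so the DE formula may remain the more accurate one for moderate $n$, as it does in those experiments.

The barrier is a property of the formula $F(A)$, and not of fractional integration. Methods that combine a DE transformation with a discretization built for the given kernel, such as those of \citet{okayama10} and \citet{liu26}, are not subject to it.

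Several cases are not covered. Lemma~\ref{lem:sign} uses $w_{-j}=w_j$, and it is open whether a nonsymmetric transformation can overcome the barrier. Infinite intervals, and discontinuous kernels such as that of Example~9 of \citet{okayama25}, also remain to be studied.

\end{document}
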